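\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\WW}{\mathbb W}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\title[Homology of centrally extended preprojective algebras]{Hochschild and cyclic homology of centrally extended preprojective algebras: arbitrary fields and singular weights}
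\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Etingof and Rains \cite{ER} attached to an ADE quiver $Q$ and a weight $\mu$ a central extension $A=A^\mu$ of the preprojective algebra of $Q$. Over $\mathbb C$, and for $\mu$ generic or equal to $\rho$, its center and trace space were found in \cite{ELR}. Under the same two hypotheses, Eu \cite{Eu} constructed a bimodule resolution of period $4$ and computed the Hochschild cohomology, Hochschild homology and cyclic homology of $A$. Here we drop both hypotheses.

For \emph{every regular weight over every field}, we compute all three theories with their gradings (Theorems \ref{HH} and \ref{HC}). The Hilbert series do not depend on the weight. Eu's description of the Hochschild groups remains true when the characteristic $p$ does not divide the Coxeter number $h$. When $p\mid h$ there can be extra classes, and we determine them. They occur even at good primes: for instance, $HH^2$ jumps for $D_4$ in characteristic $3$.

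For \emph{every weight}, regular or not, we construct a resolution in which periodicity is replaced by the iteration of a braid. It gives the Hilbert series
\[
H_A(t)=(1-t^2)^{-1}(1-Ct+t^2)^{-1}\bigl(1-t^{2h}\,b(w_\mu)^{-1}\bigr),
\]
where $w_\mu$ is the longest element of the root subsystem orthogonal to $\mu$, and $b(w_\mu)$ is the Burau matrix of its positive lift. Eu's complex is exact precisely for the regular weights (Theorem \ref{res}). The failure at singular weights can be severe. In characteristic $0$ we find the Euler characteristic of cyclic homology for all weights, and we prove that $HH_n(A)$ grows exponentially in $n$ for some weight if and only if $Q$ has at least four vertices (Theorem \ref{growth}). So no periodicity theorem, with any period, holds for all weights. We do not obtain closed formulas for the individual groups at singular weights.

Among related work, Eu and Schedler \cite{ES} computed the cup product and the BV structure for $A$ over $\mathbb C$, and treated the unextended algebras over $\mathbb Z$. Karmazyn and Pan \cite{KP} determined the trace space of the universal deformed preprojective algebra over $\mathbb C$. In view of these papers, we regard the case of regular complex weights as essentially known; the new cases are positive characteristic and singular weights. Our main tool combines the reflection functors of \cite{CBH} with the tilting ideals of \cite{BIRS} (see also \cite{CK}). The idea of writing the ideal that defines $A$ as a composite of mutations comes from the work of Donovan and Wemyss on flops \cite{DW1}; twists for more general contractions are studied in \cite{DW2,Go}.

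Section 2 fixes notation and lists the results we quote. Section 3 constructs the resolution. Section 4 treats regular weights, and Section 5 singular ones.

\section{Preliminaries}

\subsection{Roots, weights and the algebra $A$}
Let $k$ be a field of characteristic $p\ge0$. The groups we compute commute with extension of scalars, so we assume $k$ algebraically closed. Put $K=k[z]$.

Let $Q$ be an ADE quiver with vertex set $I$ and $r=|I|\ge2$ (for $r=1$, the algebra $A$ is $k$ or $K$). Let $\bar Q=Q\cup Q^*$ be its double and $C$ the adjacency matrix of $\bar Q$. Put $\epsilon_a=1$ for $a\in Q$ and $\epsilon_a=-1$ for $a\in Q^*$. Paths are composed from left to right. We write $R$ for the span of the trivial paths $e_i$ and $V$ for the span of the arrows.

Let $\Delta$ be the root system, $W$ the Weyl group, $h$ the Coxeter number and $m_1,\dots,m_r$ the exponents. For $J\subset I$, let $w_J$ be the longest element of the parabolic subgroup $W_J$, and put $w_0=w_I$.

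A \emph{weight} is an element $\mu=\sum\mu_ie_i\in R$. For a root $\alpha=\sum n_i\alpha_i$ put $(\mu,\alpha)=\sum n_i\mu_i\in k$. The roots with $(\mu,\alpha)=0$ form a subsystem $\Delta_\mu$, whose Weyl group fixes $\mu$. Let $w_\mu$ be the element of this group which makes every positive root of $\Delta_\mu$ negative. It is an involution. The weight is \emph{regular} if $\Delta_\mu=\emptyset$, that is, if $w_\mu=1$. Otherwise it is \emph{singular}. For any weight, define
\[
A=K\bar Q\Big/\Big(\sum_{a\in Q}[a,a^*]-z\mu\Big),\qquad \deg a=\deg a^*=1,\quad \deg z=2 .
\]
The preprojective algebra $\Pi_Q=A/zA$ is finite dimensional, so $A$ is a finite $K$-module.

\subsection{Hilbert series and Burau matrices}
Modules are graded and bounded below, with finite dimensional components $M(d)$, so Nakayama's lemma applies to them. As in \cite{Eu}, $M[i](d+i)=M(d)$, the Hilbert series of $M$ is $h_M(t)$, and $H_M(t)$ is the matrix $(h_{e_iMe_j})$. The homological shift is $\Sigma$. We put
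\[
q=t^2,\qquad D=1-Ct+t^2,\qquad b_i=1-DE_{ii}.
\]
Thus $b_i$ sends the basis vector $\varepsilon_i$ to $-q\varepsilon_i+t\sum_jC_{ji}\varepsilon_j$ and fixes the others. For a reduced word $w=s_{i_1}\cdots s_{i_l}$, put $b(w)=b_{i_1}\cdots b_{i_l}$. The $b_i$ satisfy the braid relations, so this depends only on $w$.

We call a complex of bimodules \emph{invertible} if it is a two-sided tilting complex: it is perfect on both sides, and each of the two algebras maps isomorphically to its derived endomorphisms over the other. Such complexes induce derived equivalences and are closed under $\Lo$.

\subsection{The extended Dynkin quiver}\label{facts}
Let $\hat Q\supset Q$ be an acyclic extended Dynkin quiver, with new vertex $0$ and minimal imaginary root $\delta$. Extend $\mu$ to $\hat Q$ so that $\sum\delta_i\mu_i=0$. Define $\Lambda=\Lambda^\mu$ from $\hat Q$ as $A$ was defined from $Q$, and put
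\[
\Pi=\Lambda/z\Lambda,\qquad e=e_0,\qquad \cO=\cO^\mu=e\Lambda e,\qquad \cJ=\Lambda e\Lambda .
\]
Then $A=\Lambda/\cJ$. We write $S_j$ for the one-dimensional left or right module at the vertex $j$, and $\hat D$ for the matrix $D$ of $\hat Q$. We use the following facts.

\smallskip
(A) Over every field, $\Pi$ has Hilbert series $\hat D^{-1}$ and is resolved by its three-term Koszul complex \cite{EE}. Equivalently \cite{EG}, the dg algebra obtained from the path algebra by freely adjoining generators which kill the relations has homology only in degree $0$. By Nakayama's lemma, $\Lambda$ is free over $K$. Likewise, the universal algebra over $\mathbb Z[\lambda_i: i\in I]$, with $\lambda_i$ in place of $z\mu_i$, is free over that ring.

\smallskip
(B) Put $\cI_i=\Pi(1-e_i)\Pi$. For a reduced word $w=s_{i_1}\cdots s_{i_l}$ in $W$, the ideal $\cI_w=\cI_{i_1}\cdots\cI_{i_l}$ depends only on $w$, determines $w$, and equals $\cI_{i_1}\Lo_\Pi\cdots\Lo_\Pi\cI_{i_l}$. It is invertible, of projective dimension at most $1$ on each side. For $J\subset I$, the ideal $\cI_{w_J}$ is generated by the $e_j$ with $j\notin J$, so $\Pi/\cI_{w_J}$ is the preprojective algebra $\Pi_J$. In particular $\cI_{w_0}=\Pi e\Pi$. See \cite[\S\S III.1, III.3]{BIRS}; the graded statements follow from those for the completion.

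\smallskip
(C) The algebra $\Pi_Q$ is Frobenius, its socle has degree $h-2$, and its Nakayama permutation $j\mapsto j^*$ is an involution. For $j\in I$ we have $S_j\otimes_\Pi\cI_{w_0}=0$, and the Koszul complex gives $\Tor_1^\Pi(S_j,\cI_{w_0})=\Tor_2^\Pi(S_j,\Pi_Q)=e_j\soc(\Pi_Q)[2]$. Hence
\begin{equation}\label{shift}
S_j\Lo_\Pi\cI_{w_0}=\Sigma S_{j^*}[h]\qquad(j\in I).
\end{equation}
The analogous formula holds for $\cI_{w_J}$ and $j\in J$.

\smallskip
(D) Schedler \cite[\S\S9, 10, 12]{Sch} computed $e\Pi e$ over $\mathbb Z$. After rescaling the generators, $e\Pi e=k[X,Y,U]/(f)$, where:
\[
\begin{array}{l|l|l}
Q&f&\frac12(\deg X,\deg Y,\deg U)\\ \hline
A_{h-1}&YU-X^h&(1,\ h/2,\ h/2)\\
D_{2m}&U^2+XY^2-X^mY&(2,\ 2m-2,\ 2m-1)\\
D_{2m+1}&U^2+XY^2-X^mU&(2,\ 2m-1,\ 2m)\\
E_6&U^2+Y^3+X^2U&(3,4,6)\\
E_7&U^2+Y^3-X^3Y&(4,6,9)\\
E_8&U^2+Y^3+X^5&(6,10,15)
\end{array}
\]
The corner at $e$ of the universal algebra in (A) is commutative, since it is free and its complex specializations are commutative \cite[Theorem 0.4]{CBH}. So $\cO=K[X,Y,U]/(F)$ with $F\equiv f \pmod z$. It is a domain, as $f$ is irreducible.

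\smallskip
(E) By \cite[Theorem 13.1.1]{Sch}, the positive degree part of $\Pi_Q/[\Pi_Q,\Pi_Q]$ over $\mathbb Z$ is finite. Its $p$-primary part in degree $2j$ is $(\mathbb Z/p)^{\tau_j}$, where $\tau_j=1$ for the following $j$, and $\tau_j=0$ otherwise:
\[
\begin{array}{l|l|l|l|l}
&D_r&E_6&E_7&E_8\\ \hline
p=2&j\text{ even},\ 2\le j\le r-2&2&2,4,8&2,4,8,14\\
p=3&&3&3&3,9\\
p=5&&&&5
\end{array}
\]
Note that $\tau_j=0$ for $j\ge h/2$.

\section{A projective resolution of $A$ for every weight}

\subsection{Reflection bimodules}
Fix $i\in I$, and let $a_1,\dots,a_m$ be the arrows of the double of $\hat Q$ with tail $i$. Put $G=\bigoplus_l\Lambda e_{h(a_l)}[1]$ and define maps of left modules
\[
\psi:\Lambda e_i[2]\to G,\quad x\mapsto(xa_l)_l,\qquad
\pi:G\to\Lambda e_i,\quad (y_l)_l\mapsto\sum_l\epsilon_{a_l}y_la_l^* .
\]
Then $\pi\psi=\mu_iz$. Let $\pi':G\to\coker\psi$ be the projection, and let $\psi':\coker\psi\to G$ be induced by $\psi\pi-\mu_iz$. We have
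\begin{equation}\label{reflect}
\pi'\psi'=-\mu_iz,\qquad \psi'\pi'=\psi\pi-\mu_iz .
\end{equation}
Put $\cT_i=\Lambda(1-e_i)\oplus\coker\psi$. Let the arrows not incident to $i$ act on $\cT_i$ by right multiplication, and let the others act so that $\psi',\pi'$ play the roles of $\psi,\pi$. By \eqref{reflect}, this makes $\cT_i$ a $(\Lambda^\mu,\Lambda^{s_i\mu})$-bimodule. These are the reflection formulas of \cite{CBH}.

By (A), $\psi$ is injective modulo $z$ and $\pi$ identifies its cokernel modulo $z$ with $\cI_ie_i$. So $\cT_i$ is free over $K$, and $\cT_i/z\cT_i=\cI_i$ as a bimodule. If $\mu_i\ne0$, then $\psi$ splits once $z$ is inverted, so $\cT_i[z^{-1}]$ is projective as a left module.

For a reduced word $w=s_{i_1}\cdots s_{i_l}$, put $\cT_w=\cT_{i_1}\Lo\cdots\Lo\cT_{i_l}$, where the $n$-th factor is formed with the weight $s_{i_{n-1}}\cdots s_{i_1}\mu$. Then $\cT_w\Lo_Kk=\cI_w$. By (B) and Nakayama's lemma, $\cT_w$ is an invertible $(\Lambda^\mu,\Lambda^{w^{-1}\mu})$-bimodule, free over $K$, of projective dimension at most $1$ on each side.

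Let $\mathbf e=e\otimes\cdots\otimes e\in\cT_w$. Multiplication by $\mathbf e$ gives maps $\Lambda^\mu e\to\cT_we$ and $e\Lambda^{w^{-1}\mu}\to e\cT_w$. They are bijective modulo $z$, because $e\in\cI_w$, and hence bijective. So the rule $\phi_w(c)\mathbf e=\mathbf ec$ defines an isomorphism $\phi_w:\cO^{w^{-1}\mu}\to\cO^\mu$.

\begin{lemma}\label{action}
The maps $\phi_w$ do not depend on the reduced words, and $\phi_w\phi_{w'}=\phi_{ww'}$ for all $w,w'\in W$. Moreover, $\phi_{w_\mu}$ is the identity of $\cO^\mu$.
\end{lemma}

\begin{proof}
Let $\cT,\cT'$ come from two reduced words for $w$. Since $\RHom_\Lambda(\cT,\cT')\Lo_Kk=\Pi$, the identity of $\cI_w$ lifts to a graded isomorphism of left modules $\cT\to\cT'$. It preserves $\mathbf e$. The two right actions give two isomorphisms of $\Lambda^{w^{-1}\mu}$ with the endomorphism algebra, and these agree modulo $z$. So they agree in degrees $0$ and $1$. Being $K$-linear, they are equal. Hence the $\phi_{s_i}$ satisfy the braid relations.

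Up to sign, a closed path at $0$ is a product of arrows not incident to $i$ and of entries of the matrix $\psi\pi$. By \eqref{reflect}, $\phi_{s_i}$ fixes the former and replaces $\psi\pi$ by $\psi\pi-\mu_iz$. As $(s_i\mu)_i=-\mu_i$, we get $\phi_{s_i}\phi_{s_i}=1$, which completes the proof of the first assertion. We also see that $\phi_{s_i}=1$ when $\mu_i=0$.

If $\alpha=w\alpha_i\in\Delta_\mu$, then $(w^{-1}\mu)_i=0$. So $\phi_{s_\alpha}=\phi_w\phi_{s_i}\phi_w^{-1}$ is the identity of $\cO^\mu$. The element $w_\mu$ is a product of such reflections.
\end{proof}

\subsection{The ideal $\cJ$}

\begin{proposition}\label{ideal}
For every weight $\mu$, there is an isomorphism of bimodules $\cJ\cong\cT_{w_\mu w_0}\Lo\cT_{w_0}$. In particular, $\cJ$ is invertible. Moreover, $\cJ$ is the quotient of $\Lambda e\otimes_\cO e\Lambda$ by its largest left submodule killed by $e$.
\end{proposition}

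\begin{proof}
Put $x=w_\mu w_0$, $\Lambda'=\Lambda^{w_0\mu}$ and $M=\cT_x\Lo_{\Lambda'}\cT_{w_0}$. The coordinates $\mu_i$ met in the construction of $\cT_x$ are the numbers $(\mu,\alpha)$ with $\alpha>0$ and $x^{-1}\alpha<0$. None of them vanishes, because $x^{-1}=w_0w_\mu$ keeps the positive roots of $\Delta_\mu$ positive. So $\cT_x[z^{-1}]$ is projective as a left module.

We claim that for every finitely generated left $A$-module $N$,
\begin{equation}\label{vanish}
\Hom_\Lambda(N,\Sigma^nM)=0\qquad(n\le0).
\end{equation}
This group equals $\Hom_{\Lambda'}(N',\Sigma^n\cT_{w_0})$, where $N'=\RHom_\Lambda(\cT_x,N)$. The complex $N'$ has only two cohomology modules, $N^0$ and $N^1$. Both are finite over $K$. Also $N^1[z^{-1}]=0$, so $N^1$ is finite dimensional. It suffices to show that $\Hom(N^0,\cT_{w_0})=0$ and $\Ext^{\le1}(N^1,\cT_{w_0})=0$.

By (A), $\Pi$ has no nonzero finite dimensional left ideal. A nonzero map $N^0\to\cT_{w_0}$, divided by the highest possible power of $z$, would give a nonzero map from the finite dimensional module $N^0/zN^0$ to $\cI_{w_0}\subset\Pi$. This proves the first vanishing. For the second, note that $\Hom(S_j,\cT_{w_0})=0$ and that, up to a shift of grading, $\Ext^1(S_j,\cT_{w_0})=\Hom(S_j,\cI_{w_0})=0$. This proves \eqref{vanish}.

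The homology of $M$ lies in degrees $0$ and $1$, and $eM=\mathbf e\Lambda$ lies in degree $0$. So $H_1(M)$ is a left $A$-module, and \eqref{vanish} with $n=-1$ gives $H_1(M)=0$. Then the case $n=0$ says that no nonzero left submodule of $M$ is killed by $e$. The same holds for $\cJ\subset\Lambda$, by the argument used for $N^0$.

By Lemma \ref{action}, $\phi_x\phi_{w_0}=1$, so $\mathbf e\in M$ commutes with $\cO$. This gives a bimodule map $\Lambda e\otimes_\cO e\Lambda\to M$. It is onto, because $\cT_xe=\Lambda\mathbf e$ and, by (B) and Nakayama's lemma, $\cT_{w_0}=\Lambda'\mathbf e\Lambda$. Both this map and the multiplication map onto $\cJ$ become bijective after left multiplication by $e$. Hence the kernel of each is the largest left submodule killed by $e$.
\end{proof}

\subsection{The resolution}
Following \cite[\S3.1]{Eu}, let $C_\bullet$ be the complex $C_3\to C_2\to C_1\to C_0$ with terms
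\begin{align*}
C_0&=A\otimes_RA,& C_1&=(A\otimes_RV\otimes_RA)\oplus C_0[2],\\
C_3&=C_0[4],& C_2&=(A\otimes_RV\otimes_RA)[2]\oplus C_0[2].
\end{align*}
Writing $\partial c=c\otimes1-1\otimes c$ and $\omega=\sum_{a\in\bar Q}\epsilon_a(a\otimes a^*\otimes1+1\otimes a\otimes a^*)$, the differentials are $d_3(1\otimes1)=(\omega,\partial z)$ and
\begin{align*}
d_2(1\otimes a\otimes1,0)&=(1\otimes a\otimes z-z\otimes a\otimes1,\ \partial a),& d_2(0,1\otimes1)&=(\omega,-\mu\otimes1),\\
d_1(1\otimes a\otimes1,0)&=\partial a,& d_1(0,1\otimes1)&=\partial z .
\end{align*}

The same formulas define a complex $C_\bullet(\Lambda)$, which is a resolution of $\Lambda$. Indeed, taking homology first for the components $z\otimes1-1\otimes z$ leaves the $K$-linear Koszul complex of $\Lambda$, and this resolves $\Lambda$ by (A) and Nakayama's lemma. Hence $C_\bullet=A\Lo_\Lambda A$. The formulas also show that $\Hom_{\Lambda^e}(C_\bullet(\Lambda),\Lambda^e)\cong C_{3-\bullet}(\Lambda)[-4]$.

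Define a complex $L$ of $A$-bimodules by the triangle
\begin{equation}\label{triangle}
\Sigma L\to C_\bullet\to A\to\Sigma^2L,
\end{equation}
in which $C_\bullet\to A$ is multiplication. Let $L^m$ be its $m$-th derived tensor power.

\begin{theorem}\label{res}
Let $\mu$ be any weight.
\begin{enumerate}
\item $H_A(t)=(1-t^2)^{-1}D^{-1}\bigl(1-t^{2h}b(w_\mu)^{-1}\bigr)$.
\item As a complex of $(A,\Lambda)$-bimodules, $L\cong A\Lo_\Lambda\cT_{w_\mu w_0}\Lo\cT_{w_0}$. The bimodule $A$ has a projective resolution with an increasing filtration whose $m$-th quotient, $m\ge0$, is a minimal complex of finitely generated projectives representing $\Sigma^{2m}L^m\Lo_AC_\bullet$. This quotient lies in homological degrees $3m,\dots,4m+3$.
\item $C_\bullet\to A$ is always exact at $C_0$ and $C_1$. It is exact at $C_2$ if and only if $\mu$ is regular.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $x=w_\mu w_0$.

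(1) For a bimodule $M$, let $\beta(M)_{jl}$ be the graded Euler characteristic of $S_j\Lo_\Lambda Me_l$. Then $H_M=H_\Lambda\beta(M)$, and $\beta$ takes $\Lo$ to the matrix product. By construction $\beta(\cT_i)=1-\hat DE_{ii}$. These matrices fix $\varepsilon_0$, so the $I\times I$ block of $\beta(\cJ)$ is $b(x)b(w_0)$. By \eqref{shift}, $b(w_0)^2=t^{2h}$. Also $b(w_\mu)b(x)=b(w_0)$, since the lengths add. So the block equals $t^{2h}b(w_\mu)^{-1}$. Now take the $I\times I$ block of the identity $(1-t^2)\hat DH_A=1-\beta(\cJ)$.

(2) The map $A=A\otimes_\Lambda\Lambda\to A\Lo_\Lambda A$ of $(A,\Lambda)$-bimodules is a section of $C_\bullet\to A$, and its cone is $\Sigma A\Lo_\Lambda\cJ$. So $L\cong A\Lo_\Lambda\cJ$, and Proposition \ref{ideal} applies. For $j\in I$ we get
\begin{equation}\label{simple}
S_j\Lo_AL=S_j\Lo_\Lambda\cJ=(S_j\Lo_\Pi\cI_x)\Lo_\Pi\cI_{w_0}.
\end{equation}
The homology of $S_j\Lo\cI_x$ consists of finite dimensional $\Pi_Q$-modules in degrees $0$ and $1$. By \eqref{shift}, the last factor raises these degrees by one. So, as a complex of left modules, $L$ has a minimal projective model in degrees $1$ and $2$.

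Tensoring \eqref{triangle} with the powers of $L$ gives maps $A\to\Sigma^2L\to\Sigma^4L^2\to\cdots$ whose fibers are $\Sigma^{2m}L^m\Lo C_\bullet$. These are perfect complexes of bimodules in the stated degrees. Since $\Sigma^{2m}L^m$ has no homology below degree $3m$, the fibers of the maps $A\to\Sigma^{2m}L^m$ give an exhaustive filtration of a resolution of $A$.

(3) The first claim holds because $H_n(L)=0$ for $n\le0$. Next, $H_2(C_\bullet)=H_1(L)$. By \eqref{simple}, this vanishes if and only if $S_j\otimes\cI_x=\cI_x/\cI_j\cI_x$ is zero for all $j\in I$. That is true for $x=w_0$. If $x\ne w_0$, then some $s_jx$ is longer than $x$, and $\cI_j\cI_x\ne\cI_x$ by (B).
\end{proof}

\section{Hochschild and cyclic homology for regular weights}

Throughout this section $\mu$ is regular. We write $Z$ for the center of $A$ and put $T=A/[A,A]$.

\subsection{The periodic resolution}

\begin{proposition}\label{periodic}
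The algebra $A$ is finite dimensional and has a nondegenerate trace $\Tr$, supported on its top component $A_{top}=A(2h-4)$. If $\{x_i\}$ and $\{x_i^*\}$ are dual bases, then $1\mapsto\sum x_i\otimes x_i^*$ defines an exact sequence of bimodules
\begin{equation}\label{four}
0\to A[2h]\to C_3\to C_2\to C_1\to C_0\to A\to0 .
\end{equation}
\end{proposition}

\begin{proof}
The series $H_A=\frac{1-t^{2h}}{1-t^2}D^{-1}$ has no pole at $t=1$, so the finite $K$-module $A$ is finite dimensional. By \eqref{shift} and \eqref{simple},
\begin{equation}\label{regular}
S_j\Lo_\Lambda\cJ=\Sigma^2S_j[2h]\qquad(j\in I).
\end{equation}
So the left socle satisfies $e_j\soc(A)[4]=\Tor_3^\Lambda(S_j,A)=S_j[2h]$. Thus $\soc(A)=A_{top}$ is a sum of $r$ lines $e_jA_{top}e_j$, and these are the only minimal left ideals. Any functional on $A_{top}$ which is nonzero on each line is therefore a Frobenius form.

Its Nakayama automorphism is graded and fixes $z$ and the $e_j$, so it multiplies each arrow $a$ by a scalar $c_a$. Since every $\mu_i$ is nonzero, the paths $aa^*$ are linearly independent in $A$, and the defining relation forces $c_ac_{a^*}=1$. As $Q$ is a tree, the automorphism is conjugation by a unit of $R$. Rescaling the functional on the $r$ lines turns it into a trace.

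The identities $\sum cx_i\otimes x_i^*=\sum x_i\otimes x_i^*c$ and $\sum x_ic\otimes x_i^*=\sum x_i\otimes cx_i^*$ show, as in \cite{Eu}, that we obtain a bimodule map $A[2h]\to\ker d_3$. Applying $\Tr$ to the second factor shows that it is injective. By \eqref{regular}, $\ker d_3=H_2(L)$ is isomorphic to $A[2h]$ as a left module, so the map is bijective. The rest is Theorem \ref{res}(3).
\end{proof}

\subsection{Computation of Hochschild homology and cohomology}
Define polynomials in $q=t^2$ by
\[
u=\sum_{i=1}^r\ \sum_{0<j<m_i}q^j,\qquad v=\sum_{i=1}^r\ \sum_{m_i<j<h}q^j,
\]
\[
\theta=\begin{cases}
q^{2m-1}&\text{for }D_{2m},\ p\mid 2m-1,\\
q^{2m}&\text{for }D_{2m+1},\ p\mid m,\\
q^4+q^8&\text{for }E_6,\ p=2,\\
q^9&\text{for }E_7,\ p=3,\\
0&\text{otherwise.}
\end{cases}
\]
Let $\kappa$ be the corank over $k$ of the integer matrix $H_A(1)=h(2-C)^{-1}$. Define $\gamma:T\to Z$ by $\gamma(c)=\sum x_i^*cx_i$.

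\begin{theorem}\label{HH}
Let $\mu$ be a regular weight over any field. For $n\ge0$, the Hochschild homology groups and their Hilbert series are:
\[
\begin{array}{ll}
HH_0(A)=T,& r+u,\\
HH_{4n+1}(A)=(T/\mu Z)[2nh+2],& q^{nh}(u+\theta),\\
HH_{4n+2}(A)=(Z\cap\mu^{-1}[A,A])[2nh+2],\qquad& q^{nh}(v+\theta),\\
HH_{4n+3}(A)=(\coker\gamma)[2nh+4],& q^{nh}(v+\kappa q^h),\\
HH_{4n+4}(A)=(\ker\gamma)[2(n+1)h],& q^{(n+1)h}(u+\kappa).
\end{array}
\]
The cohomology is $HH^i(A)=HH_i(A)^*[2h-4]$. Explicitly, $HH^0(A)=Z$ and
\begin{align*}
HH^{4n+1}(A)&=(Z\cap\mu^{-1}[A,A])[-2nh-2],\\
HH^{4n+2}(A)&=(T/\mu Z)[-2nh-2],\\
HH^{4n+3}(A)&=(\ker\gamma)[-2nh-4],\\
HH^{4n+4}(A)&=(\coker\gamma)[-2(n+1)h].
\end{align*}
If $p\nmid h$, then $\theta=0$, $\kappa=0$, $\ker\gamma=A_+/[A,A]$ and $\coker\gamma=Z/A_{top}$.
\end{theorem}

For a $K$-central $\Lambda$-bimodule $M$, let $\cK(M)$ be the complex
\[
M^R[2]\xrightarrow{\delta_2}(M\otimes_RV)^R\xrightarrow{\delta_1}M^R,
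\]
where $\delta_2(y)=\sum\epsilon_a[y,a]\otimes a^*$ and $\delta_1(y\otimes a)=[y,a]$. Here $R$ and $V$ refer to $\hat Q$, which makes no difference when $M=A$. The homology $\mathsf H_n(M)$ of $\cK(M)$ is the Hochschild homology of $\Lambda$ over $K$ with coefficients in $M$.

The computation in \cite{Eu} rests on the vanishing of $\mathsf H_1(A)$. This is proved in \cite{ELR} for generic complex weights and for $\rho$, with a computer in type $E$. The following argument is uniform.

\begin{proposition}\label{middle}
We have $\mathsf H_1(A)=0$. There is a surjection of graded $K$-algebras $\cO\to Z$ which kills the partial derivatives $F_X,F_Y,F_U$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\Lambda$ as an $\cO$-module.} An element $c\in\cO$ acts in the middle of $\Lambda e\otimes_\cO e\Lambda$. By Proposition \ref{ideal}, it induces a bimodule endomorphism of $\cJ$. As $\cJ$ is invertible, this is multiplication by a central element $\tilde c$, and $e\tilde c=c$. A central element killed by $e$ kills $\cJ$, so it is zero. Thus $\cO$ is the center of $\Lambda$.

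Since $\cJ$ contains all elements of large degree, $\Lambda e$ and $e\Lambda$ are finite over $\cO$. Hence so are $\cJ$ and $\Lambda$. Self-duality of $C_\bullet(\Lambda)$ gives $\Ext^n_\Lambda(S_j,\Lambda)=0$ for $n<3$ and all $j$. So $\Lambda$ has depth $3$ at the graded maximal ideal $\mathfrak m\subset\cO$. Away from $\mathfrak m$ we have $\cJ=\Lambda$, so there $\Lambda$ is Morita equivalent to $\cO$.

Recall that a map of finite graded $\cO$-modules is bijective if it is bijective away from $\mathfrak m$, its source has depth at least $2$, and its target has depth at least $1$. This gives $\Lambda=\End_\cO(\Lambda e)$, and $\cJ$ consists of the endomorphisms which factor through a free module. The maximal Cohen--Macaulay module $\Lambda e$ is the cokernel of $\Phi$ for a matrix factorization $\Phi\Psi=F$. Differentiating this equation shows that $F_X$ acts on $\Lambda e$ as $\Phi_X\Psi$, which factors through a free module. So $F_X\in\cJ$, and likewise $F_Y,F_U\in\cJ$.

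\emph{Step 2: the homology of $\cJ$.} Let $N$ be the kernel of $\Lambda e\otimes_\cO e\Lambda\to\cJ$. Then $eN=0$. For $j\in I$, the space $S_j\otimes N$ is a quotient of $\Tor_1(S_j,\cJ)$, which is zero by \eqref{regular}. Hence $N=0$, and $\cJ$ is the zeroth homology of $\Lambda e\Lo_\cO e\Lambda$. The Hochschild homology of $\Lambda$ with coefficients in this complex is $HH_*(\cO/K)$. Therefore $\mathsf H_0(\cJ)=\cO$, and we have maps
\[
\Omega^1_{\cO/K}\twoheadrightarrow\mathsf H_1(\cJ)\to\mathsf H_1(\Lambda)
\]
which are bijective away from $\mathfrak m$.

As $\cO$ is a domain and $df\ne0$, there is an exact sequence $0\to\cO\to\cO^3\to\Omega^1_{\cO/K}\to0$. So $\Omega^1_{\cO/K}$ has depth at least $2$. The terms of $\cK(\Lambda)$ and the module $\ker\delta_2=\cO[2]$ have depth $3$. So $\coker\delta_2$ and its submodule $\mathsf H_1(\Lambda)$ have depth at least $1$. Hence the composite above is bijective, and so is $\mathsf H_1(\cJ)\to\mathsf H_1(\Lambda)$.

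\emph{Step 3.} In the long exact sequence of $0\to\cJ\to\Lambda\to A\to0$, the map $\mathsf H_2(\Lambda)=\cO[2]\to\mathsf H_2(A)=Z[2]$ is therefore onto, and $\mathsf H_1(A)$ embeds in $\mathsf H_0(\cJ)=\cO$. Since $\mathsf H_1(A)$ is finite dimensional and $\cO$ is free over $K$, it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HH}]
Splice copies of \eqref{four} and apply $A\otimes_{A^e}-$. The differentials become
\[
d_1(x,y)=\delta_1x,\qquad d_2(x,y)=(\delta_2y,\ \delta_1x-\mu y),\qquad d_3(y)=(\delta_2y,0),
\]
and $d_4$ induces $\gamma$. So $A\otimes_{A^e}C_\bullet$ has the subcomplex $\Sigma\cK(A)[2]$, with quotient $\cK(A)$. By Proposition \ref{middle}, the only connecting map is $-\mu:Z[2]\to T[2]$. This gives the stated homology groups. The cohomology follows from the bimodule isomorphism $A\cong A^*[2h-4]$, since $\mu$ and $\gamma$ are self-adjoint for the perfect pairing between $Z$ and $T$.

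The map $\gamma$ has degree $2h-4$, so it factors as $T\to R\to A_{top}$. We have $\Tr(e_i\gamma(e_j))=\dim e_iAe_j$ in $k$, so $\gamma$ has rank $r-\kappa$. If $p\nmid h$, then $(2-C)H_A(1)=h$ gives $\kappa=0$, and $\theta=0$ by inspection. The Hilbert series now follow from Proposition \ref{rank} below.
\end{proof}

\subsection{The map $\mu:Z\to T$}\label{mapmu}

\begin{proposition}\label{rank}
We have $h_T=r+u$ and $q^2h_Z=v+rq^h$. The image of $\mu:Z\to T$ has Hilbert series $\sum_iq^{m_i-1}-q^{-1}\theta$.
\end{proposition}

\begin{proof}
The Euler characteristic of $\cK(A)$ gives
\[
h_T+qh_Z=\operatorname{tr}(DH_A)=r(1+q+\dots+q^{h-1}).
\]
As $Z$ and $T$ are dual, both have dimension $rh/2$.

Suppose $p=0$. By Proposition \ref{middle}, $Z/zZ$ is a quotient of the Milnor algebra of $f$, whose Hilbert series is $\sum q^{m_i-1}$. So $h_Z\le\sum_i(q^{m_i-1}+\dots+q^{h-2})$ coefficientwise. Both sides equal $rh/2$ at $q=1$, so they are equal. The formula for $h_T$ follows from duality and the symmetry $m_i\leftrightarrow h-m_i$.

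If $p>0$, lift $\mu$ to the ring $\WW$ of Witt vectors of $k$. The lift is regular over the fraction field. The resulting algebra $A_\WW$ and its trace space have the same dimensions on both fibers, so they are free over $\WW$. Hence $h_T$ and $h_Z$ are as in characteristic $0$.

For the last claim, put $\varphi(c)=\Tr(\mu c)$ for $c\in\cO$. Since $\cO\to Z$ is onto, the graded rank of $\mu:Z\to T$ is that of the form $\varphi(cc')$. Moreover $\varphi\ne0$, because $A_{top}\subset Z$. The functional $\varphi$ kills $z\mu$-multiples in the sense that $\Tr(\mu zc)=\sum_{a\in Q}\Tr[a,a^*c]=0$, so it vanishes on $z\cO$. Thus it is a functional on the degree $2h-4$ part of $k[X,Y,U]$ which kills the ideal $(f_X,f_Y,f_U)$. In every characteristic this determines $\varphi$ up to a scalar. Its values on monomials are as follows, and are zero on monomials not listed:
\[
\begin{array}{l|l|l}
Q&\text{value }1&\text{other values}\\ \hline
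A_{h-1}&X^{h-2}&\\
D_{2m}&X^{m-1}Y&\varphi(X^{2m-2})=2,\quad\varphi(Y^2)=m\\
D_{2m+1}&X^{m-1}U&\varphi(X^{2m-1})=2,\quad\varphi(Y^2)=m\\
E_6&YU&\varphi(X^2Y)=-2\\
E_7&XY^2&\varphi(X^4)=3\\
E_8&X^3Y&
\end{array}
\]
So the form is defined over $\mathbb Z$. Over $\mathbb Q$ it is the residue pairing on the Milnor algebra, and its rank in degree $2(j-1)$ is the multiplicity of $j$ as an exponent. Modulo $p$ the rank can only drop, and it remains positive in the degree of every divisor of the monomial with value $1$. This leaves the following cases:
\[
\begin{array}{l|l|l|l}
Q&j&\text{monomials}&\text{Gram matrix}\\ \hline
D_{2m}&2m-1&X^{m-1},\ Y&\left(\begin{smallmatrix}2&1\\1&m\end{smallmatrix}\right)\\
D_{2m+1}&2m&Y&(m)\\
E_6&4\text{ and }8&X\text{ and }XY&(-2)\\
E_7&9&X^2&(3)
\end{array}
\]
The rank drops by one exactly in the cases recorded by $\theta$.
\end{proof}

When $p>0$, the trace lifts to $A_\WW$, because the trace space is free. By Nakayama's lemma, \eqref{four} and the vanishing of $\mathsf H_1$ hold over $\WW$. So the description of $HH_*$ by kernels and cokernels in Theorem \ref{HH} also holds for $A_\WW$.

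\subsection{Cyclic homology}
Since $HH_*(A)$ lies in even degrees, the reduced cyclic homology lies in degrees $2s$ with $s>0$. Put
\[
P_s(y)=\sum_i\dim\overline{HC}_i(A)(2s)\,y^i,
\]
and let $u_j,v_j,\theta_j$ be the coefficients of $q^j$ in $u,v,\theta$.

\begin{theorem}\label{HC}
Let $\mu$ be a regular weight over any field, and write $s=nh+j>0$ with $0\le j<h$.
\begin{enumerate}
\item If $p\nmid s$ (in particular, if $p=0$), then $P_s=u_jy^{4n}+v_jy^{4n+2}$.
\item If $p\mid s$ and $j=0$, then $P_s=\kappa\,y^{4n-1}/(1-y)$.
\item If $p\mid s$ and $j\ne0$, then
\[
P_s=y^{4n}\left(\beta+\beta'y^2+\frac{(u_j-\beta)+\theta_jy+(v_j-\beta')y^2}{1-y}\right).
\]
Here $(\beta,\beta')=(\tau_j,\tau_{h-j})$ if $p^2\nmid s$, and $(\beta,\beta')=(0,0)$ if $p^2\mid s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E$ be the derivation which kills $R$, with $E(z)=z$ and with $E(a)=a$, $E(a^*)=0$ for $a\in Q$. Since $Q$ is a tree, $E$ acts by $s$ on the degree $2s$ part of the normalized Hochschild complex over $R$. Let $\iota$ be cap product with $E$, and let $B$ be the Connes differential. The Cartan homotopy formula \cite[\S4.1]{Lo} has three consequences in degree $2s$. First, $B\iota+\iota B=s$ on $HH_*$. Second, $s$ kills the periodicity operator on $HC_*$. Third, if $p\mid s$, then $\iota$ extends to a filtered chain map of the cyclic complex, so it acts on the Connes spectral sequence.

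(1) Here $\theta_j=0$, and $\kappa=0$ if $j=0$. We have exact sequences $0\to\overline{HC}_{i-1}\to HH_i\to\overline{HC}_i\to0$ in degree $2s$, and the claim follows from Theorem \ref{HH}.

(2) Only $HH_{4n-1}$ and $HH_{4n}$ occur in degree $2s$, each with dimension $\kappa$. Every class in the first lifts to $\WW$, whereas $HH_{4n}(A_\WW)(2s)=0$. So $B=0$, and the spectral sequence degenerates at $E^1$.

(3) Write $M_i=HH_{4n+i}(A)(2s)$. Only $M_0,\dots,M_3$ can be nonzero, and their dimensions are $u_j$, $u_j+\theta_j$, $v_j+\theta_j$, $v_j$. We show that the three maps $B:M_i\to M_{i+1}$ have ranks $\beta,0,\beta'$, and that the spectral sequence degenerates at $E^2$. This gives the formula.

\emph{The maps $\iota:M_1\to M_0$ and $\iota:M_3\to M_2$.} Over $k$ or $\WW$, both are multiplication by $\pm z$. To see this, note that the periodicity of $HH_*$ is cap product with the class $\eta\in HH^4(A)$ of \eqref{four}, which commutes with $\iota$. So we may take $n=0$. On $HH_1$, evaluating the cocycle $E$ on the cycle $(0,c)$ gives $zc$. For $HH_3$, extend $E$ to $\Lambda$. Self-duality of $C_\bullet(\Lambda)$ identifies $\iota:HH_3(\Lambda,A)\to HH_2(\Lambda,A)$, up to sign, with the map $HH^0(\Lambda,A)\to HH^1(\Lambda,A)$, $c\mapsto cE$. The class of a derivation corresponds to its value on $z$, which here is $zc$.

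Thus $\iota:M_1\to M_0$ has cokernel $(T/zT)(2j)$, which is given by (E). The map $\iota:M_3\to M_2$ is the transpose of the corresponding map for $h-j$. Over $k$, the first is onto if $\tau_j=0$, and the second is injective if $\tau_{h-j}=0$.

\emph{The ranks when $\theta_j=0$.} Over $\WW$ the $M_i$ are free, since their dimensions agree on the two fibers, and they reduce to the $M_i$ over $k$. The map $\iota:M_1\to M_0$ is a square matrix with cokernel $(\WW/p)^{\tau_j}$, and $B=s\iota^{-1}$ on $M_0$. Modulo $p$ this has rank $\beta$. Similarly, $B\iota=s$ on $M_3$ shows that $B:M_2\to M_3$ has rank $\beta'$ modulo $p$. The middle map vanishes over $\WW$, because $B^2=0$ and the first map is rationally bijective.

\emph{The ranks when $\theta_j=1$.} By inspection, $\tau_j=\tau_{h-j}=0$, $j\ge3$ and $h>3$. We work over $k$ and show that $B=0$.

The operator $d=Bz-zB$ is multiplication by $dz\in HH_1(K)$. It is $K$-linear, anticommutes with $B$, and has square zero. It commutes with cap product with $\eta$. Indeed, the commutator is cap product with $\pm[z,\eta]\in HH^3(A)$ \cite{TT}; this class has degree $2-2h<-4$, so it vanishes by Theorem \ref{HH}. It follows from the case $n=0$ that $d:HH_{4n}\to HH_{4n+1}$ is, up to sign, induced by the projection $T\to T/\mu Z$. Hence, as $c$ runs over $HH_{4n}(2s-2)$, the elements $dc$ fill $M_1$ and the elements $zc$ fill $M_0$.

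In degree $2s-2$, the map $\iota:HH_{4n+1}\to HH_{4n}$ is bijective, since $p\nmid s-1$. As $j\ge3$, we can write $c=\iota(dc')=zc'$ with $c'\in HH_{4n}(2s-4)$. Then $Bc=(s-1)dc'$, so
\[
B(zc)=dc+zBc=s\,dc=0,\qquad B(dc)=-dBc=0 .
\]
Thus $B$ vanishes on $M_0$ and $M_1$. On $M_2$ we get $\iota B=-B\iota=0$, so $B=0$ there too, because $\iota$ is injective on $M_3$.

\emph{Degeneration.} The only higher differential which could be nonzero is $d^2$, from the row of $M_0$ to the row of $M_3$. By (E), one of $\tau_j$ and $\tau_{h-j}$ is zero. If $\tau_{h-j}=0$, then the rows $M_2$ and $M_3$ are unchanged at $E^2$, and $\iota$ is injective between them. Since $\iota d^2=\pm d^2\iota=0$ on the row $M_0$, we get $d^2=0$. If $\tau_j=0$, then the rows $M_0$ and $M_1$ are unchanged, and $\iota$ is onto between them. Since $d^2\iota=\pm\iota d^2=0$ on the row $M_1$, again $d^2=0$.
\end{proof}

\section{Singular weights}

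\subsection{The Euler characteristic of cyclic homology}
For an arbitrary weight, Theorem \ref{res}(2) shows that each $HH_n(A)$ is a finite $K$-module. Let $g_n$ be its minimal number of generators.

\begin{proposition}\label{euler}
Let $p=0$, let $\mu$ be any weight, and let $\sum a_mt^m$ be the graded Euler characteristic of $\overline{HC}_*(A)$. Then
\[
\prod_{m\ge1}(1-t^m)^{-a_m}=\prod_{s\ge1}\Theta(t^s),\qquad
\Theta(t)=\frac{\det\bigl(1-t^{2h}b(w_\mu)^{-1}\bigr)}{(1-t^2)^r\det D}.
\]
If $\Theta(t_0)=0$ and $|t_0|<1$, then $\limsup g_n^{1/n}\ge1/|t_0|$.
\end{proposition}

\begin{proof}
For a locally finite graded algebra with degree zero part $R$, in characteristic $0$, the left side equals $\prod_s\det H_A(t^s)$ \cite{Ig,EG}. By Theorem \ref{res}(1), $\det H_A=\Theta$.

The eigenvalues of $C$ lie in $(-2,2)$, so the zeros of $\det D$ lie on the unit circle. Hence the right side is holomorphic in the open unit disc, and it vanishes at $t_0$. If the radius of convergence of $\sum a_mt^m$ exceeded $|t_0|$, the left side would be nonzero at $t_0$. So $\limsup|a_m|^{1/m}\ge1/|t_0|$.

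In characteristic $0$, $\overline{HC}_n(A)(m)$ is a quotient of $HH_n(A)(m)$ \cite[\S4.1]{Lo}. The latter has dimension at most $g_n$, and the normalized complex over $R$ shows that it vanishes for $n>m$. Thus $|a_m|\le g_0+\dots+g_m$.
\end{proof}

\subsection{Growth of Hochschild homology}

\begin{theorem}\label{growth}
\leavevmode
\begin{enumerate}
\item Suppose that $w_\mu$ or $w_\mu w_0$ equals $w_J$ for some $J\subset I$. Then $g_n=O(n^2)$. This applies to all weights if $r\le3$, and to all dominant integral weights if $p=0$.
\item If $p=0$ and $r\ge4$, there is an integral weight with $\limsup g_n^{1/n}>1$. For example, one may take $\mu=(1,-1,2,-1)$ for $A_4$. For $D_4$, one may take the value $-3$ at the central vertex and $1$ at the others.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Write $|M|$ for the dimension of the total homology of a complex $M$. The $m$-th quotient in Theorem \ref{res}(2) has $|R\Lo\cJ^m\Lo_\Lambda R|$ indecomposable summands, where $\cJ^m$ is the derived tensor power. This is at most a constant times $|R\Lo\cJ^m|$. Only the quotients with $m\le n$ contribute to $HH_n$. Over the principal ideal domain $K$, a subquotient of a module needs no more generators than the module does. So it suffices to show that $|R\Lo\cJ^m|=O(m)$.

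In the two cases, $\cJ/z\cJ$ is $\cI_{w_J}^{-1}\Lo\cI_{w_0}\Lo\cI_{w_0}$ and $\cI_{w_J}\Lo\cI_{w_0}$ respectively. By the braid relations in (B), $\cI_{w_0}\Lo\cI_{w_0}$ commutes with $\cI_{w_J}$. In the second case $w_0$ commutes with $w_J$, since $w_\mu$ is an involution, and so $\cI_{w_0}$ itself commutes with $\cI_{w_J}$. By \eqref{shift}, the factors $\cI_{w_0}$ only shift $R$.

It remains to bound $|R\Lo\cI_{w_J}^m|$ for $m\in\mathbb Z$, where the powers are again derived. Use the triangle
\[
R\Lo\cI_{w_J}^{m+1}\to R\Lo\cI_{w_J}^m\to(R\Lo_\Pi\Pi_J)\Lo\cI_{w_J}^m .
\]
The homology of $R\Lo_\Pi\Pi_J$ consists of finite dimensional $\Pi_J$-modules. By the analogue of \eqref{shift} for $J$, the size of the last term does not depend on $m$. This gives the linear bound.

For a dominant weight, $w_\mu=w_J$ with $J=\{i:\mu_i=0\}$. In types $A_2$ and $A_3$, the only involutions not of the form $w_J$ are $s_2w_0$ and $s_1s_3w_0$ in type $A_3$.

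(2) We choose a generic integral weight orthogonal to certain roots, supported on four vertices $1,2,3,4$. Then $b(w_\mu)$ fixes the other basis vectors, so its characteristic polynomial is divisible by that of its $4\times4$ block.

\underline{Case 1:} types $D$ and $E$. Take a subdiagram $D_4$ with central vertex $2$, and let $\Delta_\mu=\{\pm(\alpha_1+\alpha_2+\alpha_3+\alpha_4)\}$. Then $w_\mu$ has the reduced word $s_1s_3s_4s_2s_1s_3s_4$, and the block is conjugate to $(b_1b_3b_4)^2b_2$. On the span of $\varepsilon_1+\varepsilon_3+\varepsilon_4$ and $\varepsilon_2$, this acts by
\[
\begin{pmatrix}q^2&tq^2\\3t(1-q)&2q-3q^2\end{pmatrix},
\]
which has characteristic polynomial $y^2-2q(1-q)y-q^3$.

\underline{Case 2:} type $A$. Let $\Delta_\mu=\{\pm(\alpha_1+\alpha_2),\pm(\alpha_2+\alpha_3+\alpha_4)\}$. Then $w_\mu$ has the reduced word $s_4s_2s_1s_3s_2s_4$, and the block is conjugate to
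\[
b_2b_1b_3b_2b_4^2=\begin{pmatrix}
0&0&q&tq(1-q)\\
-tq&-q^2&-tq&-q^2(1-q)\\
q&0&0&0\\
0&q&t&q
\end{pmatrix}.
\]
Its characteristic polynomial is $\prod_c\bigl(y^2-cq(1-q)y-q^3\bigr)$, where $c=(1\pm\sqrt5)/2$.

In both cases there is a factor $y^2-cq(1-q)y-q^3$ with $c>\sqrt2$. Putting $y=q^h$, we see that $\Theta(t)$ vanishes whenever $|t|<1$ and $q=t^2$ is a root of
\[
1-q^{2h-3}+c\,q^{h-2}(1-q).
\]
Since $h\ge5$, the roots of this polynomial have sum $0$, and their product has modulus $1$. A root on the unit circle satisfies $c|1-q|\le2$, hence $|1-q|<\sqrt2$, hence $\operatorname{Re}q>0$. So the roots cannot all lie on the unit circle, and therefore one lies inside it. Now apply Proposition \ref{euler}.
\end{proof}

Every integral weight is conjugate under $W$ to a dominant one. So for $p=0$ and $r\ge4$, a single Weyl group orbit contains both a weight of polynomial growth and a weight of exponential growth.

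\end{document}
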